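\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{corr}[lemm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\pl}{\partial}
\newcommand{\til}{\widetilde}
\newcommand{\bX}{\mathbf{X}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arsinh}{arsinh}

\title[Local constancy of the Ruelle zeta function at zero]
{An elementary proof of the local constancy of the Ruelle zeta function at zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dang, Guillarmou, Rivi\`ere and Shen proved that the value at $0$ of the twisted Ruelle
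zeta function of a smooth Anosov flow is locally constant in the vector field, as long as
$0$ is not a Pollicott--Ruelle resonance. We give a short self-contained proof, valid in
every dimension and for every flat bundle, which uses neither pseudodifferential operators
nor wavefront sets. It rests on one integration by parts: in local Fourier series, a time
average of the flow is a strictly triangular matrix plus a rapidly decaying one.
\end{abstract}

\maketitle

\section{Introduction}

Consider a closed, connected, oriented manifold $\mc M$ of dimension $n$ and a complex
vector bundle $E\to\mc M$ with a flat connection $\nabla$. We write $\rho([\gamma])$ for
the parallel transport around a loop $\gamma$. It is not assumed to be unitary. The
\emph{twisted Ruelle zeta function} of a smooth Anosov vector field $X$ is
\[
\zeta_{X,\rho}(\la):=\prod_{\gamma\in\mc P}
\det\big(1-\varepsilon_\gamma\,\rho([\gamma])\,e^{-\la\ell(\gamma)}\big),
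\qquad \re\la\gg1 .
\]
Here $\mc P$ is the set of primitive closed orbits, $\ell(\gamma)$ is the period, and
$\varepsilon_\gamma$ is $1$ or $-1$ according to whether the unstable bundle is orientable
along $\gamma$ or not. This function extends meromorphically to $\cc$, by the work of
Giulietti--Liverani--Pollicott \cite{GLP}, Dyatlov--Zworski \cite{DZ} and
Dyatlov--Guillarmou \cite{DG}.

For geodesic flows of hyperbolic manifolds and acyclic unitary $\rho$, Fried \cite{Fr86}
identified $|\zeta_{X,\rho}(0)|^{\pm1}$ with the Reidemeister torsion, and he asked how
far such a formula extends \cite{Fr87}. S\'anchez-Morgado \cite{SM} obtained it for
transitive analytic Anosov flows in dimension $3$, under a holonomy condition. The passage
to smooth flows is due to Dang, Guillarmou, Rivi\`ere and Shen \cite{DGRS}. Their main
result says that $\zeta_{X,\rho}(0)$ does not change under small perturbations of $X$ if
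$0$ is not a resonance. They deduced Fried's formula for many smooth flows in dimension
$3$, and near geodesic flows of hyperbolic $3$-manifolds. A recent preprint of Becker and
Lawton \cite{BeLa} gives counterexamples to the formula for general negatively curved
metrics.

The proof in \cite{DGRS} starts from a variation formula, valid for large $\re\la$. The
difficulty is to continue it to $\la=0$ uniformly in $X$. This is done there with a family
of escape functions, semiclassical resolvent bounds, and uniform versions of the
propagation and radial estimates of \cite{DZ}, which control the wavefront set of the
resolvent. Later, Guedes Bonthonneau \cite{GB} built microlocal spaces that do not depend
on the flow. Chaubet and Dang \cite{ChDa} used them to prove a more general invariance
theorem for contact flows, and Schiavina and Stucker \cite{ScSt} derived the contact case
from an abstract result on flat superdeterminants. These treatments are also microlocal.
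The aim of this article is to prove the full theorem with Fourier series and the Fredholm
alternative.

\section{Statement of the main result}

Let $\Omega(\mc M;E)$ be the space of smooth $E$-valued forms and $\Omega'(\mc M;E)$ the
space of $E$-valued currents. Set $\bX:=d^\nabla\iota_X+\iota_Xd^\nabla$. The resolvent
\[
R_X(\la):=\int_0^\infty e^{-\la t}e^{-t\bX}\,dt:\ \Omega(\mc M;E)\to\Omega'(\mc M;E),
\qquad\re\la\gg1,
\]
extends meromorphically to $\cc$ \cite{BL,FS,DZ}. Its poles are the
\emph{Pollicott--Ruelle resonances} of $X$. We prove the following statement, which is
\cite[Theorem~2]{DGRS}.

\begin{theo}\label{t:main}
The smooth Anosov vector fields $X$ for which $0$ is not a pole of $R_X$ form an open
subset of $C^\infty(\mc M;T\mc M)$. On this subset, $X\mapsto\zeta_{X,\rho}(0)$ is finite,
nonzero and locally constant.
\end{theo}

The meromorphic continuations quoted above serve only to give a meaning to this statement.
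We construct the continuations that we need, and they agree with the known ones by
uniqueness. From hyperbolic dynamics we use two classical facts: the Anosov condition is
$C^1$-open \cite{KH}, and an Anosov flow has $O(e^{Ct})$ closed orbits of period at most
$t$ \cite[Lemma~2.2]{DZ}. The applications to Fried's formula in \cite{DGRS} combine
Theorem~\ref{t:main} with other results, and we do not revisit them.

The proof works with the averages $\int\psi(t)e^{-t\bX}dt$ over a bounded range of times,
and it makes three simplifications.
\begin{itemize}
\item The escape function is the quadratic form $|\xi_s|^2-|\xi_u|^2$ of one fixed flow.
We only use it to order the Fourier modes, so it need not be smooth and no symbols are
constructed.
\item In this order the averages are strictly triangular up to a trace class error.
Triangular matrices have zero diagonal, so the flat traces of \cite{DGRS} become ordinary
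traces. This replaces the whole wavefront set analysis.
\item Absence of a resonance at $0$ is equivalent to the invertibility of $1-M$ for one
suitable average $M$, and this condition is stable under perturbation of $X$.
\end{itemize}

Several ideas are borrowed. The variation formula of Section~\ref{s:variation} comes from
\cite{DGRS}, as does the determinant identity in Lemma~\ref{l:trace}, of which we use a
rank one version. The splitting of a transfer operator into a triangular part with zero
flat trace and a compact part is due to Baladi and Tsujii \cite{BT}, who treat
diffeomorphisms with Littlewood--Paley blocks. This is the closest precedent for our
method. Escape functions on $T^*\mc M$ were brought into the subject in \cite{FRS,FS},
weighted Fourier series were used for analytic maps of tori in \cite{FR}, and quadratic
Lyapunov functions for Anosov systems are classical \cite{Le}. Quasi-compact time averages
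serve as parametrices in \cite{GGHW}, and the trace formula is Guillemin's \cite{Gu}.

\subsection*{Organisation of the article}
Section~\ref{s:prelim} establishes the triangular structure. Section~\ref{s:variation}
computes the variation of $\zeta_{X,\rho}$ for large $\re\la$. In Section~\ref{s:beyond}
we express this variation through traces and reduce Theorem~\ref{t:main} to a uniform
continuation statement, which is proved in Section~\ref{s:resolvent}.

\subsection*{Conventions}
We fix a Riemannian metric on $\mc M$ and a Hermitian metric on
$\mc E:=\wedge T^*\mc M\otimes E$, and we abbreviate $\Omega=\Omega(\mc M;E)$ and
$\Omega'=\Omega'(\mc M;E)$. The flow of $X$ is $\varphi_t$, so that
\[
e^{-t\bX}u(x)=J_t(x)\,u(\varphi_{-t}(x)),
\]
where $J_t(x)$ is the tensor product of $\wedge d\varphi_{-t}(x)^\top$ with the parallel
transport along the orbit from $\varphi_{-t}(x)$ to $x$. For $\psi$ bounded and compactly
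supported in $\rr$ we set
\[
U_X(\psi):=\int\psi(t)e^{-t\bX}dt .
\]
These operators are continuous on $\Omega$, $L^2$ and $\Omega'$, and
$U_X(\psi_1)U_X(\psi_2)=U_X(\psi_1*\psi_2)$. We write $\tr$ for finite dimensional traces,
$\Tr$ for the trace of a trace class operator and $\|\cdot\|_{\Tr}$ for the trace norm.
Integrals over orbits are taken with respect to time. The constant $C$ may change from
line to line.

\section{Dynamical and Fourier preliminaries}\label{s:prelim}

From now on $X_0$ is a fixed Anosov vector field.

\subsection{A quadratic escape function}
Let $T^*\mc M=E_0^*\oplus E_s^*\oplus E_u^*$ be the dual Anosov splitting of $X_0$. It is
continuous and invariant under the lift $\Phi_t=(d\varphi_t^\top)^{-1}$ of the flow of
$X_0$, and $E_s^*\oplus E_u^*$ is the annihilator of $X_0$. Choose $t_0>0$ such that, for
$t\geq t_0$, the map $\Phi_t$ strictly shortens the nonzero vectors of $E_s^*$ and
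strictly lengthens those of $E_u^*$. For $\xi=\xi_0+\xi_s+\xi_u\in T_x^*\mc M$ define
\[
Q(x,\xi):=|\xi_s|^2-|\xi_u|^2 .
\]

\begin{lemm}\label{l:Q}
There are $c,C_0>0$ and a $C^1$-ball $\mc U_0\subset C^\infty(\mc M;T\mc M)$ centred at
$X_0$, consisting of Anosov vector fields, with the following property. If $X\in\mc U_0$,
$t\in[t_0,4t_0]$, $y=\varphi_{-t}(x)$, $\xi\in T_x^*\mc M$ and $\eta\in T_y^*\mc M$, then
\begin{equation}\label{e:Q}
Q(y,\eta)-Q(x,\xi)+C_0D\ \geq\ c\,(|\xi|^2+|\eta|^2),
\end{equation}
where $D:=|\xi-d\varphi_{-t}(x)^\top\eta|^2+|\eta(X(y))|^2$.
\end{lemm}

\begin{proof}
By homogeneity we may restrict to the compact set where $|\xi|^2+|\eta|^2=1$. Suppose
first that $X=X_0$. If $D=0$, then $\eta$ is a nonzero vector of $E_s^*\oplus E_u^*$ and
$\xi=\Phi_t\eta$, so $Q(y,\eta)-Q(x,\xi)>0$. This difference remains positive on an open
neighbourhood of $\{D=0\}$, outside which $D$ has a positive lower bound. Hence the left
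side of \eqref{e:Q} has a positive minimum if $C_0$ is large. By compactness and
continuity, it stays above half of this minimum when $X$ is $C^1$-close to $X_0$.
\end{proof}

We take $\mc U_0$ so small that $|X(x)|$ is bounded below uniformly for $X\in\mc U_0$ and
$x\in\mc M$.

\subsection{The matrix of a time average}
Cover $\mc M$ by finitely many charts $O_j$, identified with relatively compact subsets of
$(-\pi,\pi)^n$, such that $\mc E$ is trivialised near $\overline{O_j}$. We choose the
coordinates so that the metric is Euclidean at a point $x_j\in O_j$, and we put
$Q_j(k):=Q(x_j,k)$. Since $Q$ is continuous, the charts can be taken so small that
\begin{equation}\label{e:charts}
\tfrac12|k|^2\leq|k|_x^2\leq2|k|^2,\qquad |Q(x,k)-Q_j(k)|\leq\tfrac c4|k|^2
\qquad(x\in O_j,\ k\in\rr^n),
\end{equation}
where $|k|$ is the Euclidean norm and $|k|_x$ the Riemannian norm.

Pick real functions $\chi_j\in C_c^\infty(O_j)$ with $\sum_j\chi_j^2=1$. We consider
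vector valued sequences indexed by the pairs $\mu=(j,k)$ with $k\in\zz^n$, and we define
\[
(\mc Fu)_\mu:=(2\pi)^{-n}\int\chi_j(x)u(x)e^{-ik\cdot x}dx,\qquad
\mc Gv:=\sum_{\mu=(j,k)}\chi_j(x)e^{ik\cdot x}v_\mu .
\]
By Fourier inversion, $\mc G\mc F=1$ on $\Omega'$.

For $\psi\in C_c^\infty((0,\infty))$ and a smooth endomorphism $A$ of $\mc E$, let
\[
M_X(\psi,A):=\mc F\,A\,U_X(\psi)\,\mc G,\qquad M_X(\psi):=M_X(\psi,1).
\]
On sequences of polynomial growth we have
\begin{equation}\label{e:product}
M_X(\psi_1,A)\,M_X(\psi_2)=M_X(\psi_1*\psi_2,A).
\end{equation}
The entry of $M=M_X(\psi,A)$ in row $\mu=(j,k)$ and column $\nu=(j',k')$ is the finite
matrix
\begin{equation}\label{e:entry}
M_{\mu\nu}=(2\pi)^{-n}\iint e^{i\Theta(t,x)}\,\psi(t)\,\chi_j(x)\,
\chi_{j'}(\varphi_{-t}(x))\,A(x)J_t(x)\,dt\,dx,
\end{equation}
with phase $\Theta(t,x):=k'\cdot\varphi_{-t}(x)-k\cdot x$.

Fix $\kappa>0$ so small that $\kappa\leq c/8$ and $\kappa|Q_j(k)|\leq\frac c8|k|^2$ for all
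$j,k$. The \emph{level} of $\mu=(j,k)$ is the integer
\[
g(\mu):=\big\lfloor\kappa^{-1}\arsinh Q_j(k)\big\rfloor=O(\log(2+|k|)).
\]
Let $\mc T$ be the space of smooth functions on $\rr$ supported in $[t_0,4t_0]$. The next
lemma is the only oscillatory estimate in the paper.

\begin{lemm}\label{l:decay}
Let $X\in\mc U_0$ and $\psi\in\mc T$. If $g(\mu)\geq g(\nu)$, then for every $N$
\[
|M_{\mu\nu}|\leq C_N\|\psi\|_{C^N}\|A\|_{C^N}(1+|k|+|k'|)^{-N}.
\]
The constant $C_N$ depends on $X$ only through an upper bound for $\|X\|_{C^{N+1}}$.
\end{lemm}

\begin{proof}
With $y=\varphi_{-t}(x)$ we have $\pl_x\Theta=d\varphi_{-t}(x)^\top k'-k$ and
$\pl_t\Theta=-k'\cdot X(y)$. So \eqref{e:Q} and \eqref{e:charts} give, on the support of
the integrand in \eqref{e:entry},
\[
Q_{j'}(k')-Q_j(k)+2C_0|\nabla_{t,x}\Theta|^2\geq\tfrac c4(|k|^2+|k'|^2).
\]
The assumption $g(\mu)\geq g(\nu)$ implies $\arsinh Q_{j'}(k')-\arsinh Q_j(k)<\kappa$. The
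derivative of $\sinh$ at $\arsinh q$ is at most $1+|q|$, so the mean value theorem yields
\[
Q_{j'}(k')-Q_j(k)\leq\kappa\big(1+|Q_j(k)|+|Q_{j'}(k')|\big)
\leq\tfrac c8(1+|k|^2+|k'|^2).
\]
Therefore $|\nabla\Theta|\geq(|k|+|k'|)/C$ as soon as $|k|^2+|k'|^2\geq2$. The derivatives
of $\Theta$ of order at most $N+1$ are $O(|k|+|k'|)$. We conclude by integrating by parts
$N$ times with the operator $-i|\nabla\Theta|^{-2}\nabla\Theta\cdot\nabla$. For the
finitely many remaining pairs $(k,k')$ the bound is trivial.
\end{proof}

\subsection{Triangular and trace class parts}
For $s\geq0$ let $\mc H_s$ be the Hilbert space of sequences with
\[
\|v\|_s^2:=\sum_\mu e^{2sg(\mu)}|v_\mu|^2<\infty .
\]
It does not depend on $X\in\mc U_0$. The weight and its inverse grow at most polynomially,
so $\mc F:\Omega\to\mc H_s$ and $\mc G:\mc H_s\to\Omega'$ are continuous.

Call a matrix \emph{lowering} if its entries vanish whenever $g(\mu)\geq g(\nu)$. Such a
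matrix has zero diagonal, and a product of bounded lowering operators is lowering. We split
\[
M_X(\psi,A)=B+S,
\]
where $S$ consists of the entries with $g(\mu)\geq g(\nu)$, so that $B$ is lowering.

\begin{lemm}\label{l:BS}
Let $X\in\mc U_0$, $\psi\in\mc T$ and $s>0$. The following holds on $\mc H_s$.
\begin{enumerate}
\item There is $N=N(s)\geq2n+1$ such that
$\|S\|_{\Tr}\leq C\|\psi\|_{C^N}\|A\|_{C^N}$, with $C$ depending only on $s$ and on a bound
for $\|X\|_{C^{N+1}}$.
\item $\|B\|\leq C(e^s-1)^{-1}\|\psi\|_{C^{2n+1}}\|A\|_{C^{2n+1}}$, with $C$ depending only
on a bound for $\|X\|_{C^{2n+2}}$. In particular $C$ is independent of $s$.
\item For fixed $A$, the map $(X,\psi)\mapsto S$ is continuous in trace norm, and
$(X,\psi)\mapsto B$ is strongly continuous.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) We have $\|S\|_{\Tr}\leq C\sum_{\mu,\nu}e^{s(g(\mu)-g(\nu))}|S_{\mu\nu}|$, and
Lemma~\ref{l:decay} bounds this sum. The argument also applies to $s=0$, with $N=2n+1$.

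(2) On the unweighted space $\mc H_0$, the operator $M_X(\psi,A)$ is bounded, by
Parseval's identity and the boundedness of $e^{-t\bX}$ on $L^2$. As $S$ is bounded there
too, we get $\|B\|_{\mc H_0}\leq C\|\psi\|_{C^{2n+1}}\|A\|_{C^{2n+1}}$. Let $\Pi_m$ be the
projection onto the indices of level $m$, and write
\[
B=\sum_{p\geq1}B^{(p)},\qquad B^{(p)}:=\sum_{m\in\zz}\Pi_{m-p}B\,\Pi_m .
\]
By orthogonality, $\|B^{(p)}\|_{\mc H_0}\leq\|B\|_{\mc H_0}$. Since $B^{(p)}$ lowers the
level by exactly $p$, we have $\|B^{(p)}\|_{\mc H_s}=e^{-sp}\|B^{(p)}\|_{\mc H_0}$. It
remains to sum over $p$.

(3) Each column of $M_X(\psi,A)$ is the image under $\mc F$ of smooth forms depending
continuously on $(X,\psi)$, so it is continuous in $\mc H_s$. The columns of $B$ and $S$
are coordinate projections of these, hence continuous as well. Dominated convergence in
the sum from (1) gives the claim for $S$. The locally uniform bound (2) gives the claim
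for $B$.
\end{proof}

\section{The variation formula for large \texorpdfstring{$\re\la$}{Re(lambda)}}
\label{s:variation}

In what follows, $\gamma$ runs over all closed orbits of $X\in\mc U_0$, iterates included.
We denote by $\gamma^\sharp$ the underlying primitive orbit, and we set
$\varepsilon_\gamma=\varepsilon_{\gamma^\sharp}^m$ for an $m$-fold iterate. Let
$T\mc M=\rr X\oplus E_s\oplus E_u$ be the Anosov splitting of $X$, and let $\alpha_X$ be
the continuous invariant $1$-form with $\alpha_X(X)=1$ and kernel $E_s\oplus E_u$. For a
smooth vector field $V$ we define
\begin{equation}\label{e:F}
w_\gamma(V):=\varepsilon_\gamma\tr\rho([\gamma])\int_{\gamma^\sharp}\alpha_X(V),
\qquad F_{X,V}(\la):=\sum_\gamma w_\gamma(V)\,e^{-\la\ell(\gamma)} .
\end{equation}
Apply \eqref{e:Q} with $t=t_0$, $\xi=\alpha_X(x)$ and $\eta=\alpha_X(y)$, so that $D=1$,
and integrate over $x\in\gamma$. The terms in $Q$ cancel, which leaves
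$2c\int_\gamma|\alpha_X|^2\leq C_0\ell(\gamma)$. Hence, uniformly for $X\in\mc U_0$,
\begin{equation}\label{e:alpha}
\Big|\int_\gamma\alpha_X(V)\Big|\leq C\ell(\gamma)\|V\|_{C^0}.
\end{equation}

\begin{lemm}\label{l:periods}
Let $X_1\in\mc U_0$, $V=X_1-X_0$ and $X_\tau=X_0+\tau V$. Every closed orbit of every
$X_\tau$ belongs to a unique smooth family $(\gamma_\tau)_{\tau\in[0,1]}$ of closed orbits.
Along a family, the multiplicity, the sign $\varepsilon_{\gamma_\tau}$ and the conjugacy
class of $\rho([\gamma_\tau])$ are constant, and
\begin{equation}\label{e:period}
\pl_\tau\ell(\gamma_\tau)=-\int_{\gamma_\tau}\alpha_{X_\tau}(V).
\end{equation}
Moreover $C^{-1}\leq\ell(\gamma_\tau)/\ell(\gamma_0)\leq C$, with $C$ depending only on
$\mc U_0$.
\end{lemm}

\begin{proof}
All closed orbits are hyperbolic, so the implicit function theorem gives each of them a
locally unique smooth continuation. Primitive orbits stay primitive because they are
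embedded, and iterates stay iterates by uniqueness. The sign is constant by continuity of
the linearised return map, and the holonomy class is constant by flatness.

Write $\ell=\ell(\gamma_\tau)$ and parametrise the family by $x(\tau,\sigma)$, with
$\sigma\in\rr/\zz$ and $\pl_\sigma x=\ell X_\tau(x)$. Let $\alpha$ be the covector
$\alpha_{X_\tau}$ at $x(\tau,\sigma)$. In coordinates, the equation for $x$ and the
invariance of $\alpha$ give
\[
\pl_\sigma\pl_\tau x=\ell\,dX_\tau\,\pl_\tau x+(\pl_\tau\ell)X_\tau+\ell V,
\qquad\pl_\sigma\alpha=-\ell\,\alpha\,dX_\tau .
\]
Thus $\pl_\sigma\big(\alpha(\pl_\tau x)\big)=\pl_\tau\ell+\ell\,\alpha(V)$, and integration
over $\rr/\zz$ proves \eqref{e:period}.

By \eqref{e:alpha} we get $|\pl_\tau\log\ell|\leq C$, which bounds the ratio of the
periods. Consequently, at an endpoint of its interval of definition, a family accumulates
on a closed orbit. It then coincides with the local continuation of that orbit, so it
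extends to all of $[0,1]$.
\end{proof}

\begin{corr}\label{c:variation}
There is $\Lambda>0$ such that $\sum_\gamma|w_\gamma(V)|e^{-\Lambda\ell(\gamma)}\leq
C\|V\|_{C^0}$ for all $X\in\mc U_0$ and all $V$, and such that for $\re\la>\Lambda$
\begin{equation}\label{e:logder}
\pl_\la\zeta_{X,\rho}(\la)=F_{X,X}(\la)\,\zeta_{X,\rho}(\la).
\end{equation}
In the setting of Lemma~\ref{l:periods} and for $\re\la>\Lambda$, the function
$\tau\mapsto F_{X_\tau,V}(\la)$ is continuous and
\begin{equation}\label{e:variation}
\zeta_{X_1,\rho}(\la)=\zeta_{X_0,\rho}(\la)
\exp\Big(-\la\int_0^1F_{X_\tau,V}(\la)\,d\tau\Big).
\end{equation}
\end{corr}

\begin{proof}
Expanding the determinants, we find
\[
\log\zeta_{X,\rho}(\la)=-\sum_\gamma\frac{\ell(\gamma^\sharp)}{\ell(\gamma)}\,
\varepsilon_\gamma\tr\rho([\gamma])\,e^{-\la\ell(\gamma)} .
\]
For $X_0$, the holonomies and the number of closed orbits grow at most exponentially with
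the period. By Lemma~\ref{l:periods} and \eqref{e:alpha}, this series and the series
\eqref{e:F} therefore converge absolutely for large $\re\la$, uniformly in $X\in\mc U_0$.
Termwise differentiation in $\la$ gives \eqref{e:logder}. By \eqref{e:period}, termwise
differentiation in $\tau$ gives $\pl_\tau\log\zeta_{X_\tau,\rho}=-\la F_{X_\tau,V}$, and
the terms of this last series are continuous in $\tau$.
\end{proof}

\section{The variation formula near zero}\label{s:beyond}

\subsection{Sums over closed orbits as traces}
Let $\theta:=\langle X,\cdot\rangle/|X|^2$, a smooth $1$-form with $\theta(X)=1$. We define
a smooth endomorphism of $\mc E$ by
\[
A_{X,V}:=(-1)^{1+\dim E_s+q}\;\theta\wedge\iota_V\qquad\text{on forms of degree }q .
\]

\begin{lemm}\label{l:trace}
Let $\psi\in C_c^\infty((0,\infty))$ and $M=M_X(\psi,A_{X,V})$. If the series
$\sum_\mu\tr M_{\mu\mu}$ converges absolutely, then
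\[
\sum_\mu\tr M_{\mu\mu}=\sum_\gamma w_\gamma(V)\,\psi(\ell(\gamma)).
\]
\end{lemm}

\begin{proof}
Write $A=A_{X,V}$ and fix a chart $O_j$. Let $\mathsf m$ be the image of the compactly
supported measure
\[
\psi(t)\chi_j(x)\chi_j(\varphi_{-t}(x))\tr(A(x)J_t(x))\,dt\,dx
\]
under the map $f(t,x):=\varphi_{-t}(x)-x\in(\rr/2\pi\zz)^n$. By \eqref{e:entry},
$\tr M_{\mu\mu}=(2\pi)^{-n}\int e^{ik\cdot z}d\mathsf m(z)$ for $\mu=(j,k)$.

The zeros of $f$ are the points $(\ell(\gamma),x)$ with $x\in\gamma^\sharp\cap O_j$. At
such a point let $P$ be the restriction of $d\varphi_{-\ell(\gamma)}(x)$ to
$E_s\oplus E_u$. The differential $df$ annihilates $(0,X)$, sends $\pl_t$ to $-X$, and acts
as the invertible map $P-1$ on $E_s\oplus E_u$. So $f$ is a submersion there. It follows
that $\mathsf m$ has a smooth density near $0$, whose value at $0$ is
\begin{equation}\label{e:guillemin}
\sum_\gamma\psi(\ell(\gamma))\int_{\gamma^\sharp}\chi_j^2\,
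\frac{\tr(AJ_{\ell(\gamma)})}{|\det(1-P)|}.
\end{equation}
Now $(2\pi)^{-n}\sum_ke^{-h|k|^2}e^{ik\cdot z}$ is the heat kernel of the torus. Letting
$h\to0^+$, we see that $\sum_k\tr M_{\mu\mu}$ equals \eqref{e:guillemin}. Summation over
$j$ removes the factor $\chi_j^2$.

It remains to compute the integrand. Let $L:=d\varphi_{-\ell(\gamma)}(x)^\top$, so that
$J_{\ell(\gamma)}=\wedge L\otimes\rho([\gamma])$. The operator $\theta\wedge\iota_V$ is the
derivation of $\wedge T_x^*\mc M$ that extends the rank one map $Z\xi:=\xi(V)\theta$.
Hence
\[
\sum_q(-1)^q\tr\big(\theta\wedge\iota_V\circ\wedge^qL\big)
=\frac{d}{dh}\Big|_{h=0}\det\big(1-(1+hZ)L\big)=-\alpha_X(V)\det(1-P).
\]
For the second equality, split $T_x^*\mc M$ into $\rr\alpha_X$ and the annihilator of $X$.
Then $1-L=0\oplus(1-P^\top)$, and the $\alpha_X$-component of $ZL\alpha_X$ is
$\alpha_X(V)\theta(X)=\alpha_X(V)$.

Finally, the eigenvalues of $P$ lie inside the unit circle on $E_u$ and outside it on
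$E_s$. So $\det(1-P)$ has the sign of $(-1)^{\dim E_s}\det P|_{E_s}$. Since $\mc M$ is
oriented, $\det P>0$, and therefore $\det P|_{E_s}$ has sign $\varepsilon_\gamma$.
Altogether,
\[
\frac{\tr(AJ_{\ell(\gamma)})}{|\det(1-P)|}
=\varepsilon_\gamma\tr\rho([\gamma])\,\alpha_X(V). \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Let $\Sigma:=\{\re\la>-1,\ |\im\la|<1\}$. The following result is proved in
Section~\ref{s:resolvent}.

\begin{theo}\label{t:uniform}
Suppose that $0$ is not a pole of $R_{X_0}$. Then there are a convex open neighbourhood
$\mc U\subset\mc U_0$ of $X_0$ and a connected open set $\mc Z\subset\Sigma$, containing
$0$ and meeting $\{\re\la>\Lambda\}$, with the following properties.
\begin{enumerate}
\item For $X\in\mc U$, the resolvent $R_X$ has no pole in $\mc Z$.
\item For $X\in\mc U$ and every smooth $V$, the function $F_{X,V}$ extends meromorphically
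to $\Sigma$ with no pole in $\mc Z$. For fixed $V$, it is bounded on $\mc Z$ uniformly in
$X\in\mc U$.
\end{enumerate}
\end{theo}

Let $X_0$ be an Anosov vector field without resonance at $0$. Part (1) gives the openness
in Theorem~\ref{t:main}. For $X\in\mc U$, part (2) and \eqref{e:logder} show that the
logarithmic derivative of $\zeta_{X,\rho}$ is holomorphic in $\mc Z$. So $\zeta_{X,\rho}$
has neither a zero nor a pole at $0$.

Now let $X_1\in\mc U$, and define $V$ and $X_\tau\in\mc U$ as in Lemma~\ref{l:periods}.
The functions $F_{X_\tau,V}$ are holomorphic and uniformly bounded in $\mc Z$, and they
depend continuously on $\tau$ at the points of $\mc Z$ with $\re\la>\Lambda$. By Vitali's
theorem, they depend continuously on $\tau$ locally uniformly in $\mc Z$. Hence
$\int_0^1F_{X_\tau,V}\,d\tau$ is holomorphic in $\mc Z$, and \eqref{e:variation} holds
throughout $\mc Z$. At $\la=0$ it reads $\zeta_{X_1,\rho}(0)=\zeta_{X_0,\rho}(0)$. \qed

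\section{Stability of the resolvent and proof of Theorem \ref{t:uniform}}
\label{s:resolvent}

\subsection{The resolvent as a geometric series}
Fix $\omega_0\in C_c^\infty((t_0,2t_0))$ with integral $1$, and let
\[
\omega:=\omega_0+\delta\omega_0',\qquad\delta\in[-1,1].
\]
This function also has integral $1$. The parameter $\delta$ will be chosen in
Lemma~\ref{l:invertible}. Let $H$ be the indicator function of $[0,\infty)$. Then
$a:=H-H*\omega$ is supported in $[0,2t_0]$, and $b:=a*\omega$ belongs to $\mc T$. Set
$b_0:=b$ and $b_{p+1}:=b_p*\omega$. We have $|b_p|\leq C^{p+1}$, and $b_p$ is supported in
$[(p+1)t_0,\infty)$. By telescoping,
\begin{equation}\label{e:renewal}
H=a+\sum_{p\geq0}b_p,\qquad\text{with}\quad\sum_{p\geq0}|b_p(t)|\leq Ce^{Ct}.
\end{equation}
This bound justifies the interchanges of sums and integrals below when $\re\la$ is large.

Write $\psi^\la(t):=e^{-\la t}\psi(t)$. The operation $\psi\mapsto\psi^\la$ respects
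convolution. In every $C^N$ norm, $\omega^\la$ and $b^\la$ are holomorphic in $\la$,
bounded for $\la\in\Sigma$ and $|\delta|\leq1$, and tend to $0$ as $\re\la\to\infty$ in
$\Sigma$. We introduce the operators
\[
M_\la:=M_X(\omega^\la)=B_\la+S_\la,\qquad
\til M_\la:=M_X(b^\la,A)=\til B_\la+\til S_\la,
\]
split as in Lemma~\ref{l:BS}. Take a convex open neighbourhood $\mc U\subset\mc U_0$ of
$X_0$ that is bounded in $C^{2n+2}$. By Lemma~\ref{l:BS}(2), we can fix $s$ such that, on
$\mc H_s$,
\[
\|B_\la\|\leq\tfrac12\qquad\text{for all }X\in\mc U,\ \la\in\Sigma,\ |\delta|\leq1 .
\]
We then shrink $\mc U$ so that it is bounded in $C^{N(s)+1}$. All matrices now act on
$\mc H_s$. We have
\begin{equation}\label{e:factor}
1-M_\la=(1-B_\la)(1-K_\la),\qquad K_\la:=(1-B_\la)^{-1}S_\la .
\end{equation}
The operator $K_\la$ is compact, holomorphic in $\la\in\Sigma$, and small for large
$\re\la$. It is norm continuous in $(X,\la)$, because $(1-B_\la)^{-1}$ is uniformly bounded
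and strongly continuous, while $S_\la$ is compact and norm continuous. By the analytic
Fredholm theorem, $1-M_\la$ is invertible outside a discrete subset of $\Sigma$, and
\[
Y_A(\la):=\til M_\la(1-M_\la)^{-1}
\]
is a meromorphic family of bounded operators on $\Sigma$. For large $\re\la$, the Neumann
series and \eqref{e:product} give
\begin{equation}\label{e:series}
Y_A(\la)=\sum_{p\geq0}\til M_\la M_\la^p,\qquad\til M_\la M_\la^p=M_X(b_p^\la,A).
\end{equation}
For $A=1$, \eqref{e:renewal} and $\mc G\mc F=1$ then yield
\[
R_X(\la)=U_X(a^\la)+\mc G\,Y_1(\la)\,\mc F,\qquad
Y_1(\la)=\mc F\big(R_X(\la)-U_X(a^\la)\big)\mc G,
\]
the second identity being understood entrywise. Both identities extend meromorphically to
$\Sigma$, and $U_X(a^\la)$ is entire. A Laurent coefficient of $Y_1$ vanishes if all its
entries do. Therefore
\begin{equation}\label{e:poles}
R_X\text{ and }Y_1\text{ have the same poles in }\Sigma .
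\end{equation}

\subsection{Choice of the time average}
By \eqref{e:poles}, if $1-M_X(\omega)$ is invertible then $0$ is not a resonance of $X$.
The converse may fail for a given $\omega$, because other resonances can produce the
eigenvalue $1$. The parameter $\delta$ removes this obstruction.

\begin{lemm}\label{l:invertible}
If $0$ is not a pole of $R_{X_0}$, then $1-M_{X_0}(\omega)$ is invertible for all
sufficiently small $\delta\neq0$.
\end{lemm}

\begin{proof}
We take $X=X_0$ and drop it from the notation. The bounded operators $M(\omega_0)$ and
$M(\omega_0')$ commute by \eqref{e:product}. The first is a compact perturbation of an
operator of norm at most $1/2$, so it has no eigenvalue in some punctured disc
$\{0<|z-1|<r\}$.

Let $0<|\delta|\leq1$ satisfy $|\delta|\,\|M(\omega_0')\|<r$, and suppose that
$1-M(\omega)$ is not invertible. By \eqref{e:factor} at $\la=0$, its kernel is nonzero and
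finite dimensional. This kernel is invariant under $M(\omega_0)$ and $M(\omega_0')$, so it
contains a common eigenvector $v\neq0$. The corresponding eigenvalues $z$ and $z'$ satisfy
$z+\delta z'=1$. Thus $|z-1|<r$, which forces $z=1$ and $z'=0$.

Let $u:=\mc Gv\in\Omega'$. The equation $v=\mc FU(\omega_0)u$ gives $u=U(\omega_0)u$, and
then $v=\mc Fu$. Integrating by parts in $t$, we obtain
\[
\bX u=\bX U(\omega_0)u=U(\omega_0')u=\mc GM(\omega_0')v=0 .
\]
Hence $e^{-t\bX}u=u$ for all $t$, and $M(\psi)v=(\int\psi)\,v$ for all $\psi$. By
\eqref{e:series} and \eqref{e:renewal},
\[
Y_1(\la)v=\Big(\frac1\la-\int a^\la\Big)v
\]
for large $\re\la$, and therefore on $\Sigma$. So $Y_1$ has a pole at $0$, which
contradicts \eqref{e:poles}.
\end{proof}

\subsection{Proof of Theorem \ref{t:uniform}}
Fix $\delta$ as in Lemma~\ref{l:invertible}. For $X=X_0$, the points of $\Sigma$ where
$1-M_\la$ is not invertible form a discrete set that does not contain $0$. Join $0$ to a
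point of $\Sigma\cap\{\re\la>\Lambda\}$ by a path in $\Sigma$ avoiding this set. The path
is compact and $K_\la$ is norm continuous in $(X,\la)$. So, after shrinking $\mc U$, there
is a connected open neighbourhood $\mc Z\subset\Sigma$ of the path such that
$(1-M_\la)^{-1}$ exists and is uniformly bounded for $(X,\la)\in\mc U\times\mc Z$. By
\eqref{e:poles}, this proves (1).

To prove (2), take $A=A_{X,V}$. For fixed $V$, this endomorphism is bounded in $C^{N(s)}$
uniformly in $X\in\mc U$. Since $Y_A(1-B_\la)=\til B_\la+\til S_\la+Y_AS_\la$, we have
\[
W(\la):=Y_A(\la)-\til B_\la(1-B_\la)^{-1}
=\big(\til S_\la+Y_A(\la)S_\la\big)(1-B_\la)^{-1}.
\]
By Lemma~\ref{l:BS}, the right side is meromorphic on $\Sigma$ with values in the trace
class. It is holomorphic on $\mc Z$, where its trace norm is bounded uniformly in
$X\in\mc U$. For large $\re\la$,
\[
W(\la)=\sum_{p\geq0}\big(\til M_\la M_\la^p-\til B_\la B_\la^p\big).
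\]
Expand the product $\til M_\la M_\la^p$. Every summand other than $\til B_\la B_\la^p$
contains a trace class factor, so the $p$-th term of the series has trace norm at most
\[
\big(\|\til B_\la\|+\|\til S_\la\|_{\Tr}\big)\big(\|B_\la\|+\|S_\la\|_{\Tr}\big)^p .
\]
The series thus converges in trace norm for large $\re\la$. The operator
$\til B_\la B_\la^p$ is lowering and has zero diagonal. Hence the trace of the $p$-th term
is the sum of the diagonal entries of $M_X(b_p^\la,A)$, and this sum converges absolutely.
By Lemma~\ref{l:trace} it equals $\sum_\gamma w_\gamma(V)\,b_p^\la(\ell(\gamma))$. Summing
over $p$ and using \eqref{e:renewal}, we find that, for large $\re\la$,
\[
F_{X,V}(\la)=\sum_{\ell(\gamma)\leq2t_0}w_\gamma(V)\,a(\ell(\gamma))\,e^{-\la\ell(\gamma)}
+\Tr W(\la).
\]
The sum on the right is finite, hence entire, and Corollary~\ref{c:variation} bounds it on
$\Sigma$ uniformly in $X\in\mc U$. This formula gives the continuation and the bound
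claimed in (2). \qed

\end{document}
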